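\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true]{hyperref}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Optimal maximal regularity in mixed norms]{Optimal constants and endpoint estimates for maximal regularity in mixed Lebesgue norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best constant in the $L^p_tL^q_x$ maximal regularity estimate for the heat equation, up to an absolute factor, for all $1<p,q<\infty$ and on every open set in every dimension. For $q=2$ it is exactly $p/(2\sqrt{p-1})$. The same value is the best constant for every unbounded nonnegative self-adjoint operator, including the Stokes operator. For $2\le q\le p$ the constant is comparable to $\sqrt{pq}$, and it is asymptotic to $\frac12\sqrt{p(q-1)}$ as $p\to\infty$. The linear growth in $p$ given by Calder\'on--Zygmund theory is thus far from optimal. We also find the optimal logarithmic and exponential substitutes for the estimates that fail at $p=1$ and $p=\infty$. All upper bounds hold for every symmetric contraction semigroup. They are proved by using the norm of the trace space as a Lyapunov function.
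\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is the maximal regularity estimate
\begin{equation}\label{eq:MR}
\norm{Au}_{L^p(\R_+;L^q)}\le M\norm{f}_{L^p(\R_+;L^q)},\qquad 1<p,q<\infty,
\end{equation}
for solutions of
\begin{equation}\label{eq:CP}
\pd_tu+Au=f,\qquad u(0)=0.
\end{equation}
We write $M_{p,q}(A)$ for the least admissible $M$, and $M_p(A)$ if $L^q$ is replaced by a Hilbert space. The main example is $A=-\Delta$ on an open set $\Omega\subset\R^d$, with the Dirichlet or the Neumann condition. More generally, $A$ may be a nonnegative self-adjoint operator on $L^2$ of a $\sigma$-finite measure space such that $e^{-tA}$ is a contraction in the $L^1$ and $L^\infty$ norms. Then $e^{-tA}$ is called a \textit{symmetric contraction semigroup}. Throughout, $p'$ is the conjugate exponent and $p^*=\max(p,p')$.

The finiteness of these constants is classical. It is due to de Simon \cite{dS} in Hilbert spaces and to Lamberton \cite{La} for symmetric contraction semigroups. For their size, see Krylov--Priola \cite{KP} on constants independent of the dimension for the heat equation, and the recent paper of Egert--Giesselmann--Hoffmann \cite{EGH}, which gives an explicit bound in the space-time $L^p$ norm for all real symmetric contraction semigroups. The usual way to change the time exponent is Calder\'on--Zygmund theory in $t$; see \cite{CV} and \cite[Chapter 17]{HNVW}. For fixed $A$ and $q$ it gives
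\begin{equation}\label{eq:CZ}
M_{p,q}(A)\le C\,p^*.
\end{equation}

The behavior near $p=1$ matters for fluid equations, where time integrability of the velocity gradient controls the flow map. Chen--Liang--Tsai \cite{CLT} proved that the part of a caloric function in the half-space that comes from its boundary data satisfies the natural $L^p_tL^q_x$ estimate down to $p=1$. For the part that comes from a force this is impossible, since \eqref{eq:MR} fails at $p=1$ for unbounded operators on reflexive spaces \cite{GD}. This leaves the question of how fast the estimate degenerates, and of what is true at the endpoint. The bound \eqref{eq:CZ} suggests the rate $(p-1)^{-1}$ and the class $L\log L$.

We show that neither suggestion is correct for any $q$, and we find the true size of $M_{p,q}$ on the whole square $1<p,q<\infty$. The proof uses no singular integrals. We differentiate the functional
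\[
\Phi(v)=\int_0^\infty\norm{Ae^{-sA}v}_q^p\dd s,
\]
which is the $p$-th power of the norm of the temporal trace space, along solutions of \eqref{eq:CP}. This removes the time variable and leaves a bilinear inequality for the semigroup.

\begin{thm}[Hilbert space case]\label{thm:H}
Let $A$ be a nonnegative self-adjoint operator on a Hilbert space, and let $1<p<\infty$. Then
\begin{equation}\label{eq:H}
M_p(A)\le\frac{p}{2\sqrt{p-1}},
\end{equation}
and equality holds whenever $A$ is unbounded.
\end{thm}

\textit{Comments on Theorem \ref{thm:H}}:
\begin{enumerate}[(i)]
\item This is the sharp form of de Simon's theorem for self-adjoint operators. It gives the exact $L^p_tL^2_x$ constant for the Laplacian and for the Stokes operator on an arbitrary domain.
\item An upper bound of order $\sqrt{p^*}$ can also be deduced from the spectral theorem and the Fefferman--Stein inequality \cite{FS}. We have not found the exact value in the literature.
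\end{enumerate}

For the general case, set
\[
S_{p,q}=\Big(\frac pq\Big)^{1/q}\Big(\frac{p'}{q'}\Big)^{1/q'}
=\frac pq\Big(\frac{q-1}{p-1}\Big)^{1/q'}.
\]
Note that $S_{p,q}=S_{p',q'}$, and that $S_{p,2}$ is the constant in \eqref{eq:H}.

\begin{thm}[Mixed Lebesgue norms]\label{thm:main}
Let $1<p,q<\infty$, and let $A=-\Delta$ with the Dirichlet or the Neumann condition on a nonempty open set $\Omega\subset\R^d$, $d\ge1$. If $2\le q\le p$ or $p\le q\le2$, then
\begin{equation}\label{eq:main1}
\frac14\sqrt{p^*(q^*-1)}\le M_{p,q}(A)\le\frac65\sqrt{p^*(q^*-1)},
\end{equation}
and as $p^*\to\infty$ in this range, with $q$ fixed,
\begin{equation}\label{eq:main2}
M_{p,q}(A)=\Big(\frac12+o(1)\Big)\sqrt{p^*(q^*-1)}.
\end{equation}
For all other $p,q$,
\begin{equation}\label{eq:main3}
\frac13\,q^*S_{p,q}\le M_{p,q}(A)\le5\,q^*S_{p,q}.
\end{equation}
The upper bounds in \eqref{eq:main1}--\eqref{eq:main3} hold for every symmetric contraction semigroup.
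\end{thm}

\textit{Comments on Theorem \ref{thm:main}}:
\begin{enumerate}[(i)]
\item For fixed $q$, the constant grows like $p^{1/\min(q,2)}$ as $p\to\infty$, and like $(p-1)^{-1/\min(q',2)}$ as $p\to1$. Hence \eqref{eq:CZ} is never of the right order.
\item The upper bounds require no kernel estimates, no positivity of the semigroup and no regularity of the boundary.
\item They also apply to nonzero boundary data. If $U$ is an extension of the data, the caloric function with these data is $v=U-u$, where $u$ solves \eqref{eq:CP} with $f=(\pd_t-\Delta)U$. Thus $\norm{\Delta v}\le\norm{\Delta U}+M_{p,q}\norm{(\pd_t-\Delta)U}$ in $L^p_tL^q_x$.
\item We do not obtain the exact value of $M_{p,q}(-\Delta)$ for $q\ne2$. Lemma \ref{lem:lower1} gives a more precise lower bound than the one in \eqref{eq:main3}, but we do not know whether it is an equality in that range.
\end{enumerate}

\begin{thm}[Endpoint estimates]\label{thm:end}
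Let $e^{-tA}$ be a symmetric contraction semigroup, $1<q<\infty$, and $0<T<\infty$. Put $r=\min(q,2)$ and $\gamma=1/\min(q',2)$. Then
\begin{equation}\label{eq:end1}
\int_0^T\norm{Au}_q\dd t\le C_q\int_0^T\Big(1+\norm f_q\log^\gamma\big(e+\norm f_q\big)\Big)\dd t.
\end{equation}
Moreover, there is $\alpha=\alpha(q)>0$ such that $\norm f_{L^\infty(0,T;L^q)}\le1$ implies
\begin{equation}\label{eq:end2}
\int_0^T\exp\big(\alpha\norm{Au}_q^r\big)\dd t\le C_{q,\alpha}T.
\end{equation}
If $q\ge2$, every $\alpha<2/(q-1)$ is admissible. For the Laplacian on any nonempty open set, $\gamma$ cannot be decreased and $r$ cannot be increased, and for $q=2$ no $\alpha>2$ is admissible.
\end{thm}

Several ingredients are borrowed. At $p=1$, the computation with $\Phi$ is essentially the one behind the theorem of Da Prato--Grisvard \cite{DG}. The treatment of bilinear integrals by convex functions that decrease along a semigroup follows Nazarov--Treil \cite{NT} and Carbonaro--Dragi\v cevi\'c \cite{CD}. For the lower bounds we adapt to mixed norms the method of Bourgain \cite{Bo} and Geiss--Montgomery-Smith--Saksman \cite{GMS}, which realizes martingales by fast oscillations. We apply it to examples for Stein's martingale inequality \cite{St} and for Burkholder's inequality \cite{Bu}.

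Section \ref{sec:pre} fixes the notation and contains four general lemmas. Theorem \ref{thm:H} is proved in Section \ref{sec:H}, and Theorems \ref{thm:main} and \ref{thm:end} in Section \ref{sec:Lq}.

\section{Notation and preliminaries}\label{sec:pre}
Functions are complex valued, $\pair fg=\int f\cdot\bar g\dd\mu$, and $Jb=|b|^{q-2}b$. In the Hilbert space case it is understood that $q=2$ and $Jb=b$. We write $T_s=e^{-sA}$. On $L^q$, $1<q<\infty$, a symmetric contraction semigroup is strongly continuous and analytic \cite[Chapter III]{St}, and $D(A)$ denotes the domain of its generator there.

By density, it suffices to prove \eqref{eq:MR} for $f\in C_c^\infty(\R_+;D(A^2))$. For such $f$, the solution $u(t)=\int_0^tT_{t-s}f(s)\dd s$ is smooth with values in $D(A^2)$. On $(0,T)$, the adjoint of $f\mapsto Au$ is the same operator, acting on $L^{q'}$-valued functions and conjugated by the reflection $t\mapsto T-t$. Therefore
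\begin{equation}\label{eq:dual}
M_{p,q}(A)=M_{p',q'}(A).
\end{equation}

For $b,h\in D(A)$ with $\norm b_q=\norm h_q=1$, denote
\[
b_s=T_sb,\quad h_s=T_sh,\quad N(s)=\norm{b_s}_q,\quad H(s)=\norm{h_s}_q,\quad X(s)=\re\pair{Ah_s}{Jb_s}.
\]
The functions $N$ and $H$ are nonincreasing and $C^1$, and they are positive by analyticity. Also,
\begin{equation}\label{eq:D}
D(s):=-\frac{\rm d}{{\rm d}s}N(s)^q=q\re\pair{Ab_s}{Jb_s}.
\end{equation}

\begin{lem}\label{lem:Lyap}
Suppose that for each $\delta>0$, with $A$ replaced by $A+\delta$, all $b,h$ as above satisfy
\begin{equation}\label{eq:bil}
p\int_0^\infty N^{p-q}|X|\dd s\le K.
\end{equation}
Then, for $f\in C_c^\infty(\R_+;D(A^2))$ and $T>0$,
\begin{equation}\label{eq:strong}
\int_0^T\norm{Au}_q^p\dd t\le K\int_0^T\norm{Au}_q^{p-1}\norm f_q\dd t.
\end{equation}
In particular, $M_{p,q}(A)\le K$.
\end{lem}

\begin{proof}
Replace $A$ by $A+\delta$, so that $\norm{T_s}\le e^{-\delta s}$. Then $\Phi$ is finite on $D(A)$, and we may differentiate under the integral:
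\[
\Phi'(v)w=p\int_0^\infty\norm{T_sAv}_q^{p-q}\re\pair{AT_sw}{JT_sAv}\dd s,\qquad v,w\in D(A),\ v\ne0,
\]
while $\Phi'(0)=0$. Let $v\in D(A^2)$. By \eqref{eq:bil} and homogeneity,
\[
|\Phi'(v)w|\le K\norm{Av}_q^{p-1}\norm w_q.
\]
For $w=Av$, the integrand is an exact derivative by \eqref{eq:D}, and $\Phi'(v)Av=\norm{Av}_q^p$. Since $\pd_tu=f-Au$, we get
\[
\frac{\rm d}{{\rm d}t}\Phi(u)+\norm{Au}_q^p=\Phi'(u)f\le K\norm{Au}_q^{p-1}\norm f_q.
\]
Integration gives \eqref{eq:strong} for $A+\delta$, because $\Phi\ge0$ and $u(0)=0$. As $\delta\to0$, the corresponding functions $(A+\delta)u_\delta$ converge to $Au$ uniformly on $[0,T]$. The last assertion follows from H\"older's inequality.
\end{proof}

Whenever we verify \eqref{eq:bil}, we may thus assume that $T_s$ decays exponentially.

The next lemma is a version of the reduction to a two-point space in \cite{CD} and Haase \cite{Ha}. We need it for discontinuous nonlinearities, so we give the proof.

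\begin{lem}\label{lem:form}
Let $T_s$ be a symmetric contraction semigroup. Let $\Gamma\subset\C^2\times\C^2$ contain the origin, be invariant under multiplication by unimodular numbers, and satisfy
\begin{equation}\label{eq:mono}
\re\,(z-\tilde z)\cdot\overline{(\xi-\tilde\xi)}\ge0\qquad\text{for all }(z,\xi),(\tilde z,\tilde\xi)\in\Gamma.
\end{equation}
If $z\in D(A)\times D(A)$, $\xi\in L^{q'}\times L^{q'}$ and $(z,\xi)\in\Gamma$ almost everywhere, then $\re\pair{Az}\xi\ge0$.
\end{lem}

\begin{proof}
It is enough to show that $\re\pair{(I-T_s)z}\xi\ge0$ for each $s>0$. Replace $(z,\xi)$ by $0$ where $|z|^q+|\xi|^{q'}\notin[\ep,1/\ep]$. The remaining set has finite measure, and on it $(z,\xi)$ is a uniform limit of simple functions with values in $\Gamma$. By continuity in $L^q\times L^{q'}$, we may therefore assume that $(z,\xi)=\sum_i(z_i,\xi_i)\one_{V_i}$ is a finite sum, with $(z_i,\xi_i)\in\Gamma$ and disjoint sets $V_i$ of finite measure.

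The matrix $t_{ij}=\pair{T_s\one_{V_j}}{\one_{V_i}}$ is Hermitian, and $\sum_j|t_{ij}|\le\mu(V_i)$ by $L^1$ contractivity. Write $t_{ij}=|t_{ij}|\omega_{ij}$ with $|\omega_{ij}|=1$. Then
\begin{align*}
\pair{(I-T_s)z}\xi
&=\frac12\sum_{i,j}|t_{ij}|\,(z_i-\omega_{ij}z_j)\cdot\overline{(\xi_i-\omega_{ij}\xi_j)}\\
&\quad+\sum_i\Big(\mu(V_i)-\sum_j|t_{ij}|\Big)z_i\cdot\bar\xi_i.
\end{align*}
Each term has nonnegative real part by \eqref{eq:mono}.
\end{proof}

The last two lemmas serve the lower bounds. Let $\T=\R/\mathbb Z$.

\begin{lem}\label{lem:equi}
Let $\omega\in\R_+^n$ vary so that $\omega_1\to\infty$ and $\omega_{j+1}/\omega_j\to\infty$ for each $j$. For $\chi\in L^1(\R)$ and $\Psi\in C(\T^n)$,
\[
\int_\R\chi(y)\Psi(y\omega+\zeta)\dd y\to\int_\R\chi\int_{\T^n}\Psi,
\]
uniformly for $\zeta\in\T^n$ and for $\Psi$ in compact subsets of $C(\T^n)$.
\end{lem}

\begin{proof}
For characters this is the Riemann--Lebesgue lemma, since $|k\cdot\omega|\to\infty$ for $k\in\mathbb Z^n\setminus\{0\}$. The general case follows by uniform approximation with trigonometric polynomials.
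\end{proof}

For a function of $(t_1,\dots,t_n)\in\T^n$, let $\E_k$ be its average over $t_{k+1},\dots,t_n$. Given $0<\sigma<1$, let $\tau\in\{0,\dots,n\}$ be the largest $k$ such that $t_1,\dots,t_k\in[0,\sigma)$. Thus $\{\tau\ge k\}$ has measure $\sigma^k$. For $0\le\rho<1/\sigma$ and $0\le k\le n$, define, with $0^0=1$,
\begin{equation}\label{eq:phi}
\varphi_k=c_\tau\,\rho^{\tau-k}\one_{\{\tau\ge k\}},\qquad
c_l=c:=\frac{1-\sigma\rho}{1-\sigma}\ \text{ for }l<n,\qquad c_n=1.
\end{equation}

\begin{lem}\label{lem:stop}
We have $\E_k\varphi_k=\one_{\{\tau\ge k\}}$. Moreover, with $a=\sigma^{-1/p}$,
\[
\sup_{n,\sigma,\rho}\
\frac{\norm{(a^k\E_k\varphi_k)_{k}}_{L^p(\T^n;\ell^q)}}{\norm{(a^k\varphi_k)_{k}}_{L^p(\T^n;\ell^q)}}\ge S_{p,q}.
\]
\end{lem}

\begin{proof}
The set $\{\tau\ge k\}$ depends only on $t_1,\dots,t_k$, and on it
\[
\E_k\varphi_k=c(1-\sigma)\sum_{j=0}^{n-k-1}(\sigma\rho)^j+(\sigma\rho)^{n-k}=1.
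\]
Let $\rho<a$. For $l<n$, the set $\{\tau=l\}$ has measure $(1-\sigma)a^{-lp}$. On it the two $\ell^q$ norms are
\[
a^l\Big(\sum_{j=0}^la^{-jq}\Big)^{1/q}\quad\text{and}\quad c\,a^l\Big(\sum_{j=0}^l(\rho/a)^{jq}\Big)^{1/q}.
\]
The set $\{\tau=n\}$ contributes $O(1)$ to the $p$-th powers of both norms. As $n\to\infty$, the quotient therefore tends to
\[
\frac1c\Big(\frac{1-(\rho/a)^q}{1-a^{-q}}\Big)^{1/q}.
\]
Take $\rho=\sigma^\lambda$ with $\lambda>-1/p$ and let $\sigma\to1$. The limit is $(1+\lambda p)^{1/q}/(1+\lambda)$. For $\lambda=q'/p'-1$ we have $1+\lambda p=(p-1)/(q-1)$, and the limit equals $S_{p,q}$.
\end{proof}

\section{The Hilbert space case}\label{sec:H}
Theorem \ref{thm:H} is the combination of the two lemmas of this section.

\subsection{Maximal regularity estimate}
\begin{lem}
Estimate \eqref{eq:H} holds for every nonnegative self-adjoint $A$.
\end{lem}

\begin{proof}
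By the Cauchy--Schwarz inequality for the form of $A$,
\[
X^2\le\pair{Ab_s}{b_s}\pair{Ah_s}{h_s}=\tfrac14\,(-N^2)'\,(-H^2)'.
\]
Hence
\[
\Big(\int_0^\infty N^{p-2}|X|\dd s\Big)^2
\le\frac14\int_0^\infty N^{2p-4}(-N^2)'\dd s\int_0^\infty(-H^2)'\dd s=\frac1{4(p-1)}.
\]
Now apply Lemma \ref{lem:Lyap}.
\end{proof}

\subsection{Lower bound}
\begin{lem}
If $A$ is also unbounded, then $M_p(A)\ge S_{p,2}$.
\end{lem}

\begin{proof}
Fix $\psi_0,\dots,\psi_n\in C^\infty(\T^n)$. For $j>k$, choose a smooth periodic function $Q_{jk}(t_1,\dots,t_j)$ with $\pd_jQ_{jk}=(\E_j-\E_{j-1})\psi_k$. Given a large $R$, choose points $\lambda_0,\dots,\lambda_n$ of the spectrum with $\lambda_0\ge R$ and $\lambda_k\ge R^2\lambda_{k-1}$. Let $e_k$ be a unit vector in the spectral subspace of $[\lambda_k-1,\lambda_k+1]$. These vectors are orthonormal, and $\norm{(A-\lambda_k)e_k}\le1$. Put $\omega_j=R\lambda_{j-1}$ for $1\le j\le n$, so that
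\[
\omega_j\le\lambda_k/R\quad\text{for }j\le k,\qquad
\lambda_k\le\omega_j/R\quad\text{for }j>k,\qquad
\omega_{j+1}\ge R^2\omega_j.
\]
With $0\ne\chi\in C_c^\infty(0,1)$, define
\[
u(t)=\chi(t)\sum_{k=0}^n\Big(\lambda_k^{-1}\E_k\psi_k+\sum_{j>k}\omega_j^{-1}Q_{jk}\Big)(t\omega)\,e_k.
\]
Uniformly in $t$,
\begin{align*}
Au&=\chi\sum_k(\E_k\psi_k)(t\omega)\,e_k+O(R^{-1}),\\
\pd_tu&=\chi\sum_k(\psi_k-\E_k\psi_k)(t\omega)\,e_k+O(R^{-1}).
\end{align*}
Insert $u$ in \eqref{eq:MR} and let $R\to\infty$. Lemma \ref{lem:equi} gives
\[
\norm{(\E_k\psi_k)_k}_{L^p(\T^n;\ell^2)}\le M_p(A)\norm{(\psi_k)_k}_{L^p(\T^n;\ell^2)}.
\]
By density this holds for $\psi_k=a^k\varphi_k$, and Lemma \ref{lem:stop} finishes the proof.
\end{proof}

\section{The general case}\label{sec:Lq}
We prove the upper bounds of Theorem \ref{thm:main} first, then the lower bounds, and finally Theorem \ref{thm:end}.

\subsection{Maximal regularity estimates}
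In this subsection $q\ge2$, and $T_s$ is an exponentially decaying symmetric contraction semigroup. For $\theta,\eta>0$ we consider two convex functions on $\C^2$, each with an associated number:
\begin{align*}
B_1(b,h)&=\big(|b|^2+\theta^2|h|^2\big)^{q/2},&\kappa_1&=q\theta^2,\\
B_2(b,h)&=\max\Big\{\big(\eta^2|b|^2+q^{-1}|h|^2\big)^{q/2},\ |h|^q\Big\},&\kappa_2&=\eta^{q-2}.
\end{align*}
Where the first entry of the maximum is the larger one, the quantity $W=\eta^2|b|^2+q^{-1}|h|^2$ satisfies $|h|^2\le W$, and so $(1-1/q)W\le\eta^2|b|^2$. Since $(1-1/q)^{-q/2}\le2$, it follows that
\begin{equation}\label{eq:B2}
|h|^q\le B_2(b,h)\le|h|^q+2\eta^q|b|^q.
\end{equation}

\begin{lem}\label{lem:key}
For $i=1,2$, the function $\mathcal E_i(s)=\int B_i(b_s,h_s)\dd\mu$ is locally Lipschitz and nonincreasing on $[0,\infty)$. For almost every $s$,
\begin{equation}\label{eq:key}
X(s)^2\le\frac{q-1}{q\kappa_i}\,D(s)\,\big(-\mathcal E_i'(s)\big).
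\end{equation}
\end{lem}

\begin{proof}
We identify $\C$ with $\R^2$, and in the pointwise inequalities below a dot is the real scalar product. Let $\nabla B_2$ be the gradient of the larger entry of the maximum, and of the first entry in case of equality. Then $\nabla B_i$ is a Borel selection of the subdifferential of $B_i$. It commutes with multiplication by unimodular numbers, and $|\nabla B_i(z)|\le C|z|^{q-1}$.

Let $z=(b,h)$ and $\tilde z=(\tilde b,\tilde h)$ be two points, and put
\[
w=\int_0^1|\tilde b+\lambda(b-\tilde b)|^{q-2}\dd\lambda.
\]
We claim that
\begin{equation}\label{eq:conv}
\big(\nabla B_i(z)-\nabla B_i(\tilde z)\big)\cdot(z-\tilde z)\ge\kappa_i\,w\,|h-\tilde h|^2.
\end{equation}
On a Euclidean space, the Hessian of $|y|^q$ is at least $q|y|^{q-2}I$. Hence the Hessian of $B_1$, and that of the first entry of $B_2$, is at least $\kappa_i|b|^{q-2}|{\rm d}h|^2$. The same bound holds for the second entry of $B_2$ wherever that entry attains the maximum, because there $|h|\ge\eta|b|$. On the segment from $\tilde z$ to $z$, the two entries agree on the zero set of a quadratic polynomial in $\lambda$. The restriction of $B_i$ to the segment is thus convex and piecewise $C^2$. Integrating its second derivative and dropping the nonnegative jumps of its first derivative gives \eqref{eq:conv}.

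The real derivative of $J$ at $b$ is symmetric and lies between $0$ and $(q-1)|b|^{q-2}I$. Therefore $Jb-J\tilde b=L(b-\tilde b)$ with a symmetric matrix $0\le L\le(q-1)wI$. For $\nu>0$,
\[
\big|(Jb-J\tilde b)\cdot(h-\tilde h)\big|\le\nu\,(Jb-J\tilde b)\cdot(b-\tilde b)+\frac{q-1}{4\nu}\,w\,|h-\tilde h|^2.
\]
Together with \eqref{eq:conv}, this shows that for either sign the graph of
\[
(b,h)\mapsto\nu\,(Jb,0)+\frac{q-1}{4\nu\kappa_i}\nabla B_i(b,h)\pm(0,Jb)
\]
satisfies the hypotheses of Lemma \ref{lem:form}. With $z_s=(b_s,h_s)$, that lemma and \eqref{eq:D} give
\begin{equation}\label{eq:nu}
|X(s)|\le\frac\nu qD(s)+\frac{q-1}{4\nu\kappa_i}\re\pair{Az_s}{\nabla B_i(z_s)}.
\end{equation}
The last pairing is nonnegative, by Lemma \ref{lem:form} applied to the graph of $\nabla B_i$.

Since $s\mapsto z_s$ is $C^1$ in $L^q$, the function $\mathcal E_i$ is locally Lipschitz. By convexity,
\[
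\mathcal E_i(\tilde s)-\mathcal E_i(s)\ge\re\pair{z_{\tilde s}-z_s}{\nabla B_i(z_s)}.
\]
Letting $\tilde s\to s$ from both sides, we find $-\mathcal E_i'(s)=\re\pair{Az_s}{\nabla B_i(z_s)}$ at every point $s>0$ of differentiability. Minimizing \eqref{eq:nu} over $\nu$ gives \eqref{eq:key}.
\end{proof}

\begin{lem}[The case $p\ge q$]\label{lem:upper1}
Let $2\le q\le p$. Then \eqref{eq:bil} holds with $K=\frac65\sqrt{p(q-1)}$. For fixed $q$ and $p\to\infty$, it holds with $K=(\frac12+o(1))\sqrt{p(q-1)}$.
\end{lem}

\begin{proof}
Let $0\le m<2p-q$. By \eqref{eq:key} and the Cauchy--Schwarz inequality,
\[
\Big(\int_0^\infty N^{p-q}|X|\dd s\Big)^2\le\frac{q-1}{q^2\theta^2}\int_0^\infty N^{2p-2q-m}D\dd s\int_0^\infty N^m(-\mathcal E_1')\dd s.
\]
The first integral on the right equals $q/(2p-q-m)$. For the second, note that $\mathcal E_1\ge N^q$, and that $\mathcal E_1(0)\le(1+\theta^2)^{q/2}$ by the triangle inequality in $L^{q/2}$. Integration by parts gives
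\[
\int_0^\infty N^m(-\mathcal E_1')\dd s=\mathcal E_1(0)-\int_0^\infty\mathcal E_1\,(-N^m)'\dd s\le(1+\theta^2)^{q/2}-\frac m{m+q}.
\]
So \eqref{eq:bil} holds with
\[
K^2=\frac{p^2(q-1)}{2p-q-m}\cdot\frac1{q\theta^2}\Big((1+\theta^2)^{q/2}-\frac m{m+q}\Big).
\]
The choice $m=0$, $\theta^2=2/q$ gives $K^2\le\frac e2\,p(q-1)$, and $\sqrt{e/2}<\frac65$. The choice $m=p^{1/2}$, $\theta^2=p^{-1/4}$ gives $K^2/p\to(q-1)/4$.
\end{proof}

When $p<q$, the weight $N^{p-q}$ is large for large $s$. We then need a bound that is summable over scales, and this is the purpose of \eqref{eq:B2}.

\begin{lem}[The case $p\le q$]\label{lem:upper2}
Let $q\ge2$ and $1<p\le q$. Then \eqref{eq:bil} holds with $K=5qS_{p,q}$.
\end{lem}

\begin{proof}
Choose $0=s_0<s_1<\cdots$ with $N(s_k)^q=2^{-k}$, so that $s_k\to\infty$. Define $\delta_k\ge0$ by $\delta_k^q=H(s_k)^q-H(s_{k+1})^q$. Then $\sum_k\delta_k^q\le1$. By \eqref{eq:B2},
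\[
\mathcal E_2(s_k)-\mathcal E_2(s_{k+1})\le\delta_k^q+2\eta^q2^{-k}.
\]
Using \eqref{eq:key} and the Cauchy--Schwarz inequality, we obtain for every $\eta>0$
\[
\Big(\int_{s_k}^{s_{k+1}}|X|\dd s\Big)^2\le\eta^{2-q}\,2^{-k-1}\big(\delta_k^q+2\eta^q2^{-k}\big).
\]
Take $\eta=2^{k/q}\delta_k$, or let $\eta\to0$ if $\delta_k=0$. The result is
\[
\int_{s_k}^{s_{k+1}}|X|\dd s\le\sqrt{3/2}\;2^{-k/q'}\delta_k.
\]
On $[s_k,s_{k+1}]$ we have $N^{p-q}\le2\cdot2^{k(1-p/q)}$. Summation and H\"older's inequality give
\[
\int_0^\infty N^{p-q}|X|\dd s\le\sqrt6\sum_{k\ge0}2^{-k(p-1)/q}\delta_k\le\sqrt6\,\big(1-2^{-\frac{p-1}{q-1}}\big)^{-1/q'}.
\]
Since $1-2^{-x}\ge x/2$ on $[0,1]$, the left side of \eqref{eq:bil} is at most
\[
2\sqrt6\,p\Big(\frac{q-1}{p-1}\Big)^{1/q'}=2\sqrt6\,qS_{p,q}\le5qS_{p,q}.\qedhere
\]
\end{proof}

\subsection{Lower bounds}
In this subsection $A=-\Delta$ on $\Omega$, and $1<q<\infty$. The test functions will belong to $C_c^\infty(\Omega\times(0,1))$, so the boundary condition plays no role.

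Let each coordinate of $z\in\T^m$ be declared either \textit{temporal} or \textit{spatial}, and write $z'$ and $z''$ for the two groups. They may be interlaced in any order. For a bounded function $F$ on $\T^m$, let $\norm F_{p,q}$ be its norm in $L^p_{z'}L^q_{z''}$. Let $d_jF$ be its $j$-th martingale difference, that is, its average over $z_{j+1},\dots,z_m$ minus its average over $z_j,\dots,z_m$. For a set $\Sigma$ of indices, put $P_\Sigma F=\sum_{j\in\Sigma}d_jF$.

\begin{lem}\label{lem:transfer}
Suppose that $F$ is bounded with mean zero, and that all indices in $\Sigma$ are spatial. Then $G=P_\Sigma F$ satisfies
\[
\norm G_{p,q}\le M_{p,q}(-\Delta)\norm F_{p,q}.
\]
\end{lem}

\begin{proof}
Convolution with a product mollifier commutes with every $d_j$, so we may assume that $F$ is smooth. Choose smooth periodic functions $Q_j(z_1,\dots,z_j)$ with
\[
\pd_jQ_j=d_jF\quad(j\notin\Sigma),\qquad-\pd_j^2Q_j=d_jF\quad(j\in\Sigma).
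\]
For large $R$, let
\[
z_j(x,t)=\begin{cases}
R^{6j}t,&j\text{ temporal},\\
R^{3j}x_1,&j\in\Sigma,\\
R^{6j}t+R^{3j-1}x_1,&j\text{ spatial},\ j\notin\Sigma.
\end{cases}
\]
Take $\chi_1\in C_c^\infty(0,1)$ with $0\le\chi_1\le1$ and $\chi_1=1$ on $[\frac14,\frac34]$, and take $\chi_2\in C_c^\infty(\Omega)$ with $\norm{\chi_2}_q=1$. Set
\[
u(x,t)=\chi_1(t)\chi_2(x)\sum_jR^{-6j}Q_j(z(x,t)).
\]
Since $Q_j$ does not depend on the later coordinates,
\[
-\Delta u=\chi_1\chi_2\,G(z)+O(R^{-2}),\qquad\pd_tu=\chi_1\chi_2\,(F-G)(z)+O(R^{-2}).
\]
Apply Lemma \ref{lem:equi} in the variable $x_1$. As $R\to\infty$, uniformly in $t$,
\begin{equation}\label{eq:slices}
\begin{aligned}
\norm{\Delta u(t)}_q&=\chi_1(t)\norm{G(z'(t),\cdot)}_q+o(1),\\
\norm{(\pd_t-\Delta)u(t)}_q&=\chi_1(t)\norm{F(z'(t),\cdot)}_q+o(1).
\end{aligned}
\end{equation}
Insert this in \eqref{eq:MR}, and apply Lemma \ref{lem:equi} in the variable $t$.
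\end{proof}

All our examples have the following form. The coordinates are ordered as
\[
Y_0,\ t_1,\ Y_1,\ t_2,\ \dots,\ t_n,\ Y_n,
\]
where each $t_k$ is temporal and each $Y_k$ is a block of spatial coordinates. Let $e_k$ be a bounded function of $Y_0,\dots,Y_k$ with mean zero in $Y_k$, and let $\varphi_k$ be given by \eqref{eq:phi}. If $F=\sum_k\varphi_ke_k$ and $j$ belongs to the block $Y_k$, then $d_jF=(\E_k\varphi_k)\,d_je_k$. Thus Lemma \ref{lem:transfer} applies to
\begin{equation}\label{eq:FG}
F=c_\tau\sum_{k\le\tau}\rho^{\tau-k}e_k,\qquad G=\sum_{k\le\tau}P_\Sigma e_k.
\end{equation}

Let $\beta_q$ be the supremum of $\norm{P_\Sigma g}_q/\norm g_q$ over all tori, all bounded real $g\ne0$ of mean zero, and all $\Sigma$. This is the constant studied by Choi \cite{Ch}. Burkholder \cite{Bu} proved that $q^*-1$ is the best $L^q$ constant for transforms of real martingales by deterministic signs. Such a transform is a difference of two projections $P_\Sigma$, and every martingale with finitely many values can be realized on a torus. Hence
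\begin{equation}\label{eq:beta}
\beta_q\ge\max\Big(1,\frac{q^*-1}2\Big)\ge\frac{q^*}3.
\end{equation}

\begin{lem}\label{lem:lower1}
For all $1<p,q<\infty$, we have $M_{p,q}(-\Delta)\ge\beta_qS_{p,q}$.
\end{lem}

\begin{proof}
Fix $g$ and $\Sigma_0$ as in the definition of $\beta_q$. Let each block $Y_k$ carry a copy $g_k$ of $g$, and let $\Sigma$ be the union of the corresponding copies of $\Sigma_0$. Add one coordinate $y$ at the beginning of $Y_0$. Choose disjoint intervals $I_0,\dots,I_n\subset\T$, and put
\[
e_k=a^k|I_k|^{-1/q}\one_{I_k}(y)\,g_k,\qquad a=\sigma^{-1/p}.
\]
Since the supports are disjoint, the spatial norms of the functions in \eqref{eq:FG} are
\[
\norm F_q=\norm g_q\,\norm{(a^k\varphi_k)_k}_{\ell^q},\qquad
\norm G_q=\norm{P_{\Sigma_0}g}_q\,\norm{(a^k\E_k\varphi_k)_k}_{\ell^q}.
\]
The claim follows from Lemmas \ref{lem:transfer} and \ref{lem:stop}.
\end{proof}

\begin{lem}\label{lem:lower2}
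For $2\le q\le p$, we have $M_{p,q}(-\Delta)\ge\frac14\sqrt{p(q-1)}$. Moreover,
\[
\liminf_{p\to\infty}p^{-1/2}M_{p,q}(-\Delta)\ge\tfrac12\sqrt{q-1}.
\]
\end{lem}

\begin{proof}
Let each block be a single coordinate $y_k$, and let $\Sigma$ consist of all spatial indices. Fix $0\le\rho<1$ and $\ep>0$. Let $Z_0(y_0)$ be a sign with mean $0$, and for $k\ge1$ let $r_k(y_k)$ be a sign with mean $\rho$. Define
\[
Z_k=r_kZ_{k-1},\qquad m_k=Z_k-\rho Z_{k-1},\qquad V_0=Z_0,\qquad V_k=(1+\ep m_k)V_{k-1}.
\]
As a function of $y_k$, the variable $m_k$ has mean $0$ and variance $1-\rho^2$, and $|m_k|\le2$. Take $e_0=V_0$ and $e_k=\ep m_kV_{k-1}$. Then $G=V_\tau$ in \eqref{eq:FG}. We shall choose $\ep$ so that
\begin{equation}\label{eq:grow}
\norm{V_k}_q^p\ge\sigma^{-k}\qquad\text{for all }k.
\end{equation}
This ensures that $\norm G_{p,q}^p\ge n(1-\sigma)$, which tends to infinity with $n$.

\textit{The uniform bound.} Let $\rho=0$ and $\sigma=\frac12$, so that $c=2$. Then $\norm{V_k}_q=\lambda^k$, where
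\[
\lambda^q=\tfrac12\big(|1+\ep|^q+|1-\ep|^q\big)\ge1+\tfrac14q(q-1)\ep^2.
\]
The inequality holds because the second derivative in $\ep$ of the middle expression is at least $\frac12q(q-1)$. For $\ep=2/\sqrt{p(q-1)}$ we get $\lambda^q\ge1+q/p\ge2^{q/p}$, which is \eqref{eq:grow}. Since $F=c_\tau e_\tau$ and $\norm{e_k}_q=\ep\lambda^{k-1}$ for $k\ge1$, we have
\[
\norm F_{p,q}\le2+2\ep\norm G_{p,q}.
\]
Letting $n\to\infty$ in Lemma \ref{lem:transfer} gives $M_{p,q}\ge1/(2\ep)$.

\textit{The asymptotic bound.} Fix $\rho=\sigma\in(0,1)$, so that $c=1+\sigma$. Now $\ep$ is small, and implicit constants depend only on $\sigma$ and $q$. For $1\le k\le l$,
\[
|V_{k-1}/V_l-1|\le(1-2\ep)^{-(l-k+1)}-1,
\]
and the sum over $k$ of the right side, multiplied by $\sigma^{l-k}$, is $O(\ep)$ uniformly in $l$. Also
\[
\sum_{k=1}^l\sigma^{l-k}m_k=Z_l-\sigma^lZ_0,\qquad\sigma^l|V_l|\le\big(\sigma(1+2\ep)\big)^l\le1.
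\]
These facts and \eqref{eq:FG} give the pointwise bound
\[
|F|\le4+(1+\sigma)\,\ep\,(1+O(\ep))\,|G|.
\]
By Taylor's formula,
\[
\int_\T(1+\ep m_k)^q\dd y_k=1+\tfrac12q(q-1)(1-\sigma^2)\ep^2+O(\ep^3).
\]
Hence, as $p\to\infty$, we can achieve \eqref{eq:grow} with
\[
\ep^2=\frac{(2+o(1))\log(1/\sigma)}{p(q-1)(1-\sigma^2)}.
\]
Let first $n\to\infty$ in Lemma \ref{lem:transfer}, and then $p\to\infty$. We obtain
\[
\liminf_{p\to\infty}\frac{M_{p,q}}{\sqrt p}\ge\frac1{1+\sigma}\Big(\frac{(q-1)(1-\sigma^2)}{2\log(1/\sigma)}\Big)^{1/2}.
\]
The right side tends to $\frac12\sqrt{q-1}$ as $\sigma\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:dual}, we may assume that $q\ge2$. If $p\ge q$, then \eqref{eq:main1} and \eqref{eq:main2} follow from Lemmas \ref{lem:Lyap}, \ref{lem:upper1} and \ref{lem:lower2}. If $p<q$, then \eqref{eq:main3} follows from Lemmas \ref{lem:Lyap}, \ref{lem:upper2} and \ref{lem:lower1}, together with \eqref{eq:beta}. Only the lower bounds use that $A=-\Delta$.
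\end{proof}

\subsection{Endpoint estimates}
\begin{proof}[Proof of Theorem \ref{thm:end}]
Let $\norm f_{L^\infty(0,T;L^q)}\le1$, and put $\mathcal I_p=T^{-1}\int_0^T\norm{Au}_q^p\dd t$. If $q\ge2$, then \eqref{eq:strong}, which extends to $f\in L^p(0,T;L^q)$ by density, gives $\mathcal I_n\le K_n\mathcal I_{n-1}$ for integers $n\ge2$. Here $K_n$ depends only on $n$ and $q$, and $K_n=(\frac12+o(1))\sqrt{n(q-1)}$ by Lemma \ref{lem:upper1}. Also $\mathcal I_1\le\mathcal I_2^{1/2}\le K_2$. Therefore
\[
\mathcal I_{2n}\le e^{o(n)}\Big(\frac{q-1}4\Big)^n\sqrt{(2n)!}\le e^{o(n)}\Big(\frac{q-1}2\Big)^nn!,
\]
and summing the exponential series gives \eqref{eq:end2} for $\alpha<2/(q-1)$. If $q<2$, then Theorem \ref{thm:main} gives $\mathcal I_{qn}\le M_{qn,q}^{qn}\le(C_qn)^n$, and \eqref{eq:end2} follows for small $\alpha$.

For \eqref{eq:end1}, let $\norm g_{L^\infty(0,T;L^{q'})}\le1$, and let $w$ be the image of $g$ under the adjoint of $f\mapsto Au$. By \eqref{eq:end2} for the exponent $q'$, we have $\int_0^T\exp(\alpha\norm w_{q'}^{1/\gamma})\dd t\le CT$. Now combine $|\int_0^T\pair{Au}g\dd t|\le\int_0^T\norm f_q\norm w_{q'}\dd t$ with the elementary inequality
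\[
xy\le C\exp(\alpha x^{1/\gamma})+Cy\log^\gamma(e+y),\qquad x,y\ge0,
\]
and take the supremum over $g$.

It remains to prove optimality, for which we take $T=1$. Use \eqref{eq:FG} with $\rho=0$, $\sigma=\frac12$, and $\Sigma$ the set of all spatial indices. If $q\ge2$, let the $e_k$ be independent symmetric signs. If $q<2$, multiply these signs by $|I_k|^{-1/q}\one_{I_k}(y)$, as in Lemma \ref{lem:lower1}. In both cases the spatial norms satisfy $\norm F_q\le2$ everywhere, and $\norm G_q\ge(n+1)^{1/r}$ on the set $\{\tau=n\}$ of measure $2^{-n}$. Mollification preserves the first bound and changes $\norm G_q$ arbitrarily little in measure. By \eqref{eq:slices} and Lemma \ref{lem:equi}, there is $u\in C_c^\infty(\Omega\times(0,1))$ with
\begin{equation}\label{eq:ex}
\norm{(\pd_t-\Delta)u}_{L^\infty_tL^q_x}\le3,\qquad\big|\{t:\norm{\Delta u(t)}_q\ge n^{1/r}\}\big|\ge2^{-n-2}.
\end{equation}
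As $n$ is arbitrary, \eqref{eq:end2} fails for every larger power and every $\alpha>0$.

For $q=2$, repeat this with $\rho=\sigma$. Then $\norm F_2^2\le(1+\sigma)/(1-\sigma)$, while $\norm G_2^2=n+1$ on a set of measure $\sigma^n$. So \eqref{eq:end2} forces $\alpha(1-\sigma)/(1+\sigma)\le\log(1/\sigma)$, and $\sigma\to1$ gives $\alpha\le2$.

Finally, apply \eqref{eq:ex} with $q'$ in place of $q$, and reverse time. This produces $g$ with $\norm g_{L^\infty_tL^{q'}_x}\le3$ whose image $w$ under the adjoint satisfies $\norm{w(t)}_{q'}\ge n^\gamma$ on a set $\Lambda\subset(0,1)$ of measure $2^{-n-2}$. Given $\tilde\gamma<\gamma$, choose $f$ supported in $\Lambda$ such that, for $t\in\Lambda$,
\[
\norm{f(t)}_q=2^nn^{-\tilde\gamma},\qquad\pair{f(t)}{w(t)}=\norm{f(t)}_q\norm{w(t)}_{q'}.
\]
For the corresponding solution, the left side of \eqref{eq:end1} is at least $n^{\gamma-\tilde\gamma}/12$. The right side, with $\tilde\gamma$ in place of $\gamma$, stays bounded as $n\to\infty$. Hence $\gamma$ cannot be decreased.
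\end{proof}

\end{document}
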